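\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Direct Proof of Two-Point Distortion for Harmonic Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chuaqui, Duren, and Osgood proved a two-point distortion theorem for the lift to a minimal surface of a harmonic mapping that satisfies a Schwarzian bound of Nehari type. We give a short, self-contained proof. Completing a square takes the place of inversions and the M\"obius invariance of Ahlfors' Schwarzian, and the Cauchy--Schwarz inequality takes the place of the curvature theory of the surface. A separate argument gives their distortion theorem in the surface metric with one hypothesis removed.
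\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Nehari [16, 17] says that an analytic function with small Schwarzian derivative is univalent. A two-point distortion theorem makes univalence quantitative by bounding $|f(z_1)-f(z_2)|$ from below. Blatter [2] found such a bound for all univalent functions in the unit disk $\D$, and Chuaqui and Pommerenke [12] found one for the functions with $|\Sch f(z)|\le 2(1-|z|^2)^{-2}$. Chuaqui, Duren, and Osgood carried the univalence criterion [5], and then the two-point bound [6], over to lifts of harmonic mappings to minimal surfaces. The purpose of this note is to give a simpler proof of the latter result, which is stated as Theorem A in Section 3.

The proof in [6] inverts a curve about one of its own points. It then draws on the M\"obius invariance of Ahlfors' Schwarzian [1], on a formula and an injectivity theorem of Chuaqui and Gevirtz [9], and on Sturm comparison. The passage from curves to surfaces uses a computation with geodesic and principal curvatures from [5], and the last step quotes a monotonicity theorem from [11]. Later treatments of injectivity and convexity for these lifts [3, 7] also rely on Ahlfors' operator and its properties. See [8] for related two-point bounds and [18] for general conformal immersions.

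None of those results is assumed here. The proof rests on two elementary inequalities: (2), for the angle between a chord and a tangent, and (6), for the unit tangent field of a conformal harmonic map. The univalence criteria of [5] and [9] are not needed, since injectivity comes out of the estimate itself.

Several ideas are borrowed. The auxiliary function, chord length divided by the square root of speed, is taken from [6]. The reduction to a hyperbolic geodesic is Nehari's [17], and the transfer to a strip appears in Gehring and Pommerenke [15]. Lemma 2 is the monotonicity theorem of Chuaqui and Osgood [11], for which we supply a short proof.

Recall that the Schwarzian $\Sch f=(f''/f')'-\frac12(f''/f')^2$ of an analytic function does not change when $f$ is followed by a M\"obius transformation. A \emph{Nehari function} is a positive, continuous, even function $p$ on $(-1,1)$ such that $(1-x^2)^2p(x)$ is nonincreasing on $[0,1)$ and every nontrivial solution of $u''+pu=0$ vanishes at most once. It is \emph{extremal} if $kp$ fails to be a Nehari function for every constant $k>1$.

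The condition on zeros holds as soon as one solution $u$ has no zeros, because all solutions then have the form $u\,(A+B\int u^{-2})$. Conversely, if $p$ is a Nehari function, the solution $u_0$ with $u_0(0)=1$ and $u_0'(0)=0$ is even, and therefore has no zeros. We put
\[
F(x)=\int_0^x u_0(t)^{-2}\,dt,\qquad -1<x<1 .
\]
The hyperbolic distance $d(z_1,z_2)$ refers to the metric $|dz|/(1-|z|^2)$.

\section{Chords of curves in $\R^n$}

Let $\varphi$ be a $C^3$ curve in $\R^n$ with speed $v=|\varphi'|>0$. Write $\sigma=\log v$ and $T=\varphi'/v$, and set
\[
S_1\varphi=\sigma''-\tfrac12\sigma'^2+\tfrac12|T'|^2 . \tag{1}
\]
This is Ahlfors' Schwarzian in the form found in [9], but for us it is only an abbreviation.

\begin{theorem}
Let $Q$ be continuous on an open interval $I$, and let $w$ be a positive solution of $w''+Qw=0$. If $\varphi:I\to\R^n$ satisfies $S_1\varphi\le 2Q$, then for $t_1<t_2$ in $I$,
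\[
|\varphi(t_2)-\varphi(t_1)|\ \ge\ \{v(t_1)v(t_2)\}^{1/2}\,w(t_1)w(t_2)\int_{t_1}^{t_2}\frac{dt}{w(t)^2}.
\]
\end{theorem}

With $Q=p$ and $w=u_0$ this is Theorem 2 of [6]. Equality holds for the real function $\varphi=\int w^{-2}$. It also holds for the circle $\varphi(t)=e^{it}$, $|t|<\pi$, with $Q=\frac14$ and $w=\cos(t/2)$.

\begin{proof}
Translate so that $\varphi(t_1)=0$. Since $\varphi'(t_1)\ne0$, there is a largest interval $(t_1,b)\subset I$ on which $R=|\varphi|$ is positive. On this interval let $e=\varphi/R$, and let $c=\langle e,T\rangle=\cos\theta$ with $0\le\theta\le\pi$. Then $R'=vc$ and $e'=(v/R)(T-ce)$. Because $T'\perp T$, we have $|\langle e,T'\rangle|\le|T'|\sin\theta$. Completing the square,
\[
c'=\langle e',T\rangle+\langle e,T'\rangle\ \ge\ \frac vR\sin^2\theta-|T'|\sin\theta\ \ge\ -\frac{R}{4v}\,|T'|^2 . \tag{2}
\]
The function $U=Rv^{-1/2}$ has derivative $U'=v^{1/2}c-\frac12\sigma'U$. Differentiating again and using (2) and (1), we get
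\[
U''=v^{1/2}c'-\tfrac12\bigl(\sigma''-\tfrac12\sigma'^2\bigr)U\ \ge\ -\tfrac12(S_1\varphi)\,U\ \ge\ -QU .
\]
Hence $wU'-w'U$ is nondecreasing. As $t$ decreases to $t_1$ we have $U\to0$ and $c\to1$, so $wU'-w'U\to v(t_1)^{1/2}w(t_1)$. Therefore
\[
(U/w)'\ \ge\ v(t_1)^{1/2}w(t_1)\,w^{-2}\qquad\text{on }(t_1,b),
\]
and integration proves the theorem for $t_2<b$. If $b$ were a point of $I$, then $\varphi(b)=0$, whereas letting $t_2\to b$ in the inequality just proved would give $|\varphi(b)|>0$. So $b$ is the right endpoint of $I$.
\end{proof}

\section{Two-point distortion of the lift}

Let $f=h+\overline g$ be harmonic in $\D$, with $\lambda=|h'|+|g'|>0$ and $g'/h'=q^2$ for a meromorphic function $q$. Its Weierstrass--Enneper lift is
\[
\widetilde f(z)=\Bigl(\Re f(z),\ \Im f(z),\ 2\Im\int_0^z h'(\zeta)q(\zeta)\,d\zeta\Bigr).
\]
The map $X=\widetilde f$ is harmonic and conformal with factor $\lambda$ (see [13]); that is, with $z=x+iy$,
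\[
\Delta X=0,\qquad |X_x|=|X_y|=\lambda>0,\qquad \langle X_x,X_y\rangle=0 . \tag{3}
\]
For any map $X$ satisfying (3) we write $\sigma=\log\lambda$ and, following [4],
\[
\Sch X=2(\sigma_{zz}-\sigma_z^2).
\]
By definition $\Sch f=\Sch\widetilde f$. The Gauss curvature of the surface is $K=-\lambda^{-2}\Delta\sigma$, so the univalence criterion of [5] reads
\[
|\Sch f|+\lambda^2|K|\ =\ |\Sch f|+|\Delta\sigma|\ \le\ 2p(|z|),\qquad z\in\D. \tag{4}
\]
Here is the theorem of Chuaqui, Duren, and Osgood [6, Theorem 3].

\begin{theoremA}
Let $f$ be as above, and suppose that \textup{(4)} holds for an extremal Nehari function $p$. Then
\[
|\widetilde f(z_1)-\widetilde f(z_2)|\ \ge\ \left\{\frac{\lambda(z_1)\lambda(z_2)}{F'(|z_1|)F'(|z_2|)}\right\}^{1/2}d(z_1,z_2),\qquad z_1,z_2\in\D .
\]
\end{theoremA}

We prepare for the proof with two lemmas. The inequality in the first was obtained for surfaces in $\R^3$ in [5, Lemma 1], by means of their curvatures.

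\begin{lemma}
If a map $X$ from a plane domain into $\R^n$ satisfies \textup{(3)}, then along each horizontal line
\[
S_1X\le\Re\Sch X+\Delta\sigma . \tag{5}
\]
\end{lemma}

\begin{proof}
The vector $T=X_x/\lambda$ has length one and $\lambda T$ is harmonic, so
\[
0=\langle T,\Delta(\lambda T)\rangle=\Delta\lambda-\lambda\bigl(|T_x|^2+|T_y|^2\bigr).
\]
Since $T\perp X_y$, we also have $\lambda\langle T_y,X_y\rangle=\langle X_{xy},X_y\rangle=\lambda\lambda_x$. Thus $|T_y|\ge|\sigma_x|$ by the Cauchy--Schwarz inequality, and
\[
|T_x|^2\ \le\ \frac{\Delta\lambda}{\lambda}-\sigma_x^2\ =\ \Delta\sigma+\sigma_y^2 . \tag{6}
\]
Insert this in (1) and compare with $\Re\Sch X=\frac12(\sigma_{xx}-\sigma_{yy}-\sigma_x^2+\sigma_y^2)$ to obtain (5).
\end{proof}

Next we express the Nehari function in terms of hyperbolic arclength. With $x=\tanh t$, put
\[
P(t)=(1-x^2)^2p(x),\qquad w(t)=u_0(x)\cosh t .
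\]
Both functions are even and positive, and $P$ is nonincreasing on $[0,\infty)$. Differentiation and the definition of $F$ give
\[
w''=(1-P)w,\qquad w(0)=1,\quad w'(0)=0,\qquad w(t)^{-2}=(1-x^2)F'(x). \tag{7}
\]

\begin{lemma}
If $p$ is extremal, then $w$ is nonincreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Suppose that $w'(a)>0$ for some $a>0$. Then $w''>0$ somewhere in $(0,a)$, and so $P(a)<1$. Let $w_k$ be the even solution of $w_k''=(1-kP)w_k$ with $w_k(0)=1$. By continuous dependence on $k$, there is a $k>1$ for which $w_k>0$ on $[0,a]$, $w_k'(a)>0$, and $kP(a)<1$. To the right of $a$ we have $kP<1$, so $w_k$ is convex and increasing for as long as it is positive. It therefore never vanishes. Then $u(\tanh t)=w_k(t)/\cosh t$ defines a solution of $u''+kpu=0$ without zeros. Thus $kp$ is a Nehari function, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem A]
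Let $z_1\ne z_2$. Choose $\alpha\in\R$ and $0\le\rho<1$ so that the conformal map
\[
\psi(\zeta)=e^{i\alpha}\,\frac{\tanh\zeta+i\rho}{1-i\rho\tanh\zeta}
\]
of the strip $|\Im\zeta|<\pi/4$ onto $\D$ carries the real axis to the hyperbolic geodesic through $z_1$ and $z_2$. Write $z_j=\psi(t_j)$, labeled so that $t_1<t_2$. For real $t$ we have $|\psi'(t)|=1-|\psi(t)|^2$, and $t_2-t_1=d(z_1,z_2)$. Define $r(t)\ge0$ by $\tanh r(t)=|\psi(t)|$. Then $r(t)\ge|t|$, because
\[
|\psi(t)|^2=\frac{x^2+\rho^2}{1+\rho^2x^2}\ge x^2,\qquad x=\tanh t .
\]

The map $X=\widetilde f\circ\psi$ satisfies (3) with conformal factor $\Lambda=(\lambda\circ\psi)|\psi'|$. Differentiating $(\log\Lambda)_\zeta=(\sigma_z\circ\psi)\psi'+\psi''/(2\psi')$, we find that
\[
\Sch X=(\Sch f\circ\psi)\,\psi'^2+\Sch\psi,\qquad \Delta\log\Lambda=(\Delta\sigma\circ\psi)\,|\psi'|^2 .
\]
Here $\Sch\psi=\Sch(\tanh)=-2$. So on the real axis, Lemma 1 and (4) give
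\[
S_1X(t)\ \le\ 2p(|\psi(t)|)\,|\psi'(t)|^2-2\ =\ 2P(r(t))-2\ \le\ 2\bigl(P(t)-1\bigr).
\]
In view of (7), Theorem 1 applies with $Q=P-1$ and yields
\[
|\widetilde f(z_1)-\widetilde f(z_2)|\ \ge\ \bigl\{\Lambda(t_1)w(t_1)^2\,\Lambda(t_2)w(t_2)^2\bigr\}^{1/2}\int_{t_1}^{t_2}\frac{dt}{w(t)^2}. \tag{8}
\]
By Lemma 2 we have $w\le1$, so the integral is at least $d(z_1,z_2)$. By the same lemma and (7),
\[
\Lambda(t_j)\,w(t_j)^2\ \ge\ \lambda(z_j)(1-|z_j|^2)\,w(r(t_j))^2\ =\ \frac{\lambda(z_j)}{F'(|z_j|)},\qquad j=1,2 .
\]
Substituting these bounds in (8) completes the proof.
\end{proof}

Only the properties (3) of the lift were used, so Theorem A holds for conformal minimal immersions of $\D$ into any $\R^n$. Extremality entered only after (8). Hence (8) is valid for every Nehari function, and the univalence criterion of [5] follows from it.

\section{Lengths in the surface metric}

The paper [6] also bounds distances measured along the surface. That result has a short proof as well, independent of the preceding sections. Let $u_1$ solve $u''=pu$ with $u_1(0)=1$ and $u_1'(0)=0$, so that $u_1\ge1$, and put
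\[
G(x)=\int_0^x u_1(t)^{-2}\,dt,\qquad H(x)=\frac{\lambda(0)\,G(x)}{1+|\sigma_z(0)|\,G(x)},\qquad 0\le x<1 .
\]

\begin{theorem}
If $f$ satisfies \textup{(4)} for a Nehari function $p$, then $\lambda(z)\ge H'(|z|)$ in $\D$. Consequently, every path from $0$ to the circle $|z|=r$ lifts to a curve of length at least $H(r)$.
\end{theorem}

The second assertion is Theorem 4 of [6], where it is proved by following a geodesic of the surface, under the added assumption that $p$ is nondecreasing on $[0,1)$. We work along a radius instead, as in the treatment of analytic functions by Ess\'en and Keogh [14] and by Chuaqui and Osgood [10].

\begin{proof}
After a rotation it suffices to consider $z=x\in[0,1)$. Put $u=\lambda^{-1/2}$ and $\eta=u\sigma_z$ on this segment. Since $\partial_x=\partial_z+\partial_{\bar z}$,
\[
u'=-\Re\eta,\qquad \eta'-i(\Im\sigma_z)\,\eta=\bigl(\tfrac12\Sch f+\tfrac14\Delta\sigma\bigr)u .
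\]
The second equation has an integrating factor of modulus one, so (4) gives $|\eta(x)|\le|\eta(0)|+\int_0^x pu\,dt$. The first equation then gives
\[
u(x)\le u(0)+|\eta(0)|\,x+\int_0^x(x-t)\,p(t)u(t)\,dt . \tag{9}
\]
The function $V=(H')^{-1/2}=u(0)\,u_1\,(1+|\sigma_z(0)|G)$ solves $V''=pV$ with $V(0)=u(0)$ and $V'(0)=|\eta(0)|$, so it satisfies (9) with equality. It follows that $(u-V)^+(x)\le\int_0^x p\,(u-V)^+\,dt$, and Gronwall's inequality shows that $u\le V$. This says that $\lambda(x)\ge H'(x)$.

Finally, a path $\gamma$ from $0$ to $|z|=r$ lifts to a curve of length
\[
\int_\gamma\lambda\,|dz|\ \ge\ \int_\gamma H'(|z|)\,|dz|\ \ge\ H(r). \qedhere
\]
\end{proof}

\begin{thebibliography}{18}

\bibitem{1} L. V. Ahlfors, \emph{Cross-ratios and Schwarzian derivatives in $\R^n$}, Complex Analysis (J. Hersch and A. Huber, eds.), Birkh\"auser, Basel, 1988, 1--15.

\bibitem{2} C. Blatter, \emph{Ein Verzerrungssatz f\"ur schlichte Funktionen}, Comment. Math. Helv. \textbf{53} (1978), 651--659.

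\bibitem{3} M. Chuaqui, \emph{Injectivity of minimal immersions and homeomorphic extensions to space}, arXiv:1508.00432.

\bibitem{4} M. Chuaqui, P. Duren, and B. Osgood, \emph{The Schwarzian derivative for harmonic mappings}, J. Analyse Math. \textbf{91} (2003), 329--351.

\bibitem{5} M. Chuaqui, P. Duren, and B. Osgood, \emph{Univalence criteria for lifts of harmonic mappings to minimal surfaces}, J. Geom. Anal. \textbf{17} (2007), 49--74.

\bibitem{6} M. Chuaqui, P. Duren, and B. Osgood, \emph{Two-point distortion theorems for harmonic mappings}, Illinois J. Math. \textbf{53} (2009), 1061--1075; arXiv:1005.5333.

\bibitem{7} M. Chuaqui, P. Duren, and B. Osgood, \emph{Quasiconformal extensions to space of Weierstrass--Enneper lifts}, arXiv:1304.4198.

\bibitem{8} M. Chuaqui, P. Duren, W. Ma, D. Mej\'{\i}a, D. Minda, and B. Osgood, \emph{Schwarzian norms and two-point distortion}, Pacific J. Math. \textbf{254} (2011), 101--116.

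\bibitem{9} M. Chuaqui and J. Gevirtz, \emph{Simple curves in $\R^n$ and Ahlfors' Schwarzian derivative}, Proc. Amer. Math. Soc. \textbf{132} (2004), 223--230.

\bibitem{10} M. Chuaqui and B. Osgood, \emph{Sharp distortion theorems associated with the Schwarzian derivative}, J. London Math. Soc. \textbf{48} (1993), 289--298.

\bibitem{11} M. Chuaqui and B. Osgood, \emph{Finding complete conformal metrics to extend conformal mappings}, Indiana Univ. Math. J. \textbf{47} (1998), 1273--1292.

\bibitem{12} M. Chuaqui and Ch. Pommerenke, \emph{Characteristic properties of Nehari functions}, Pacific J. Math. \textbf{188} (1999), 83--94.

\bibitem{13} P. Duren, \emph{Harmonic Mappings in the Plane}, Cambridge University Press, Cambridge, 2004.

\bibitem{14} M. Ess\'en and F. R. Keogh, \emph{The Schwarzian derivative and estimates of functions analytic in the unit disc}, Math. Proc. Cambridge Philos. Soc. \textbf{78} (1975), 501--511.

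\bibitem{15} F. W. Gehring and Ch. Pommerenke, \emph{On the Nehari univalence criterion and quasicircles}, Comment. Math. Helv. \textbf{59} (1984), 226--242.

\bibitem{16} Z. Nehari, \emph{The Schwarzian derivative and schlicht functions}, Bull. Amer. Math. Soc. \textbf{55} (1949), 545--551.

\bibitem{17} Z. Nehari, \emph{Some criteria of univalence}, Proc. Amer. Math. Soc. \textbf{5} (1954), 700--704.

\bibitem{18} D. Stowe, \emph{An Ahlfors derivative for conformal immersions}, J. Geom. Anal. \textbf{25} (2015), 592--615.

\end{thebibliography}

\end{document}
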